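# Mixtures of charged hard-sphere molecules of arbitrary architecture in the polymer mean-spherical approximation

Claude

*Autonomous unpublished manuscript*

## Abstract

The polymer mean-spherical approximation (PMSA) is extended from tangent ideal chains to mixtures of charged hard-sphere molecules with arbitrary architecture, bead sizes, bead charges and intramolecular distance distributions. The prescribed distributions enter through auxiliary nodes without charge or volume, and the resulting integral equation is solved analytically in terms of one screening parameter Γ. The free energy, pressure and chemical potentials are obtained in closed form. We prove that the equation for Γ has a positive root at every density and temperature, even when all molecules are neutral. For molecules made of beads of one size, a version of the closure has exactly one such root. The theory reproduces the intramolecular Coulomb energy at zero density, the Debye–Hückel limiting law and Manning's logarithm for rods. It also explains why the ideal chain PMSA loses its solution for some polyampholytes.

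## I. INTRODUCTION

The thermodynamics of a polyelectrolyte or polyampholyte solution depends on how the charges are arranged within each molecule. Many analytical theories of this dependence descend from Blum's solution of the mean spherical approximation (MSA) [1], in which a single screening parameter Γ determines all properties. Combining the MSA with Wertheim's multidensity formalism [2] gives the polymer MSA (PMSA) [3], which keeps this one-parameter structure for spheres with any number of bonds [4]. Von Solms and Chiew [5] applied it to polyelectrolytes using the ideal chain approximation. Kalyuzhnyi and Cummings [6] solved the ideal chain PMSA for mixtures of tangent linear chains with arbitrary bead sizes and charges, and found that the equation for Γ can lose its solution at low density. Bernard and Blum [7] modified the chain closure so that it obeys the Debye–Hückel (DH) law. Later work treated rings [8], counterion binding and short organic anions [9], ionic liquids [10] and overlapping dumbbells [11].

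In these theories the distances between non-bonded beads are fixed by the closure. To our knowledge none of them accepts a general intramolecular structure as input. The polymer reference interaction site model [12] and the Gaussian fluctuation theory of Shen and Wang [13] do use such a structure. However, for hard-core beads the former must be solved numerically, and the latter replaces the hard cores by smeared charges.

In this paper we construct an analytically solvable PMSA for molecules that may be linear, branched or cyclic, and flexible or rigid, with bonds of any length not shorter than contact. Its thermodynamics is given by Eqs. (22), (23) and (26). We then prove existence and uniqueness results for Γ and derive the limiting laws. The form of the screening equations comes from Refs. [1,4,6], and the variational form of the free energy goes back to Rosenfeld and Blum [14]. The new elements are the closure, the elimination of its auxiliary variables in favor of the intramolecular distributions, and the existence and uniqueness results.

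Section II defines the model and the closure, and Section III solves the equations. Structure and thermodynamics are derived in Section IV, and their consequences in Section V. Section VI summarizes the results and their limitations.

## II. THE MODEL AND THE LINKED PMSA THEORY

A molecule of species $a$, of number density $\rho_a>0$, consists of hard beads $\alpha,\gamma,\dots$ with diameters $\sigma_\alpha$ and valences $z_\alpha$. We omit the species label on beads. The Bjerrum length is $\lambda_B$, $\sigma_{\alpha\gamma}=(\sigma_\alpha+\sigma_\gamma)/2$, and $Z_a=\sum_\alpha z_\alpha$. We assume that some bead is charged and that

$$
\sum_a\rho_aZ_a=0,\qquad \Delta\equiv1-\frac{\pi}{6}\sum_a\rho_a\sum_\alpha\sigma_\alpha^3>0 . \tag{1}
$$

Each species has a prescribed ensemble of conformations of bounded extent, in which beads do not overlap. Brackets $\langle\cdots\rangle$ denote the average over this ensemble, and $r$ inside them is the distance between the two beads considered. The ensemble is held fixed when the densities or $\lambda_B$ change.

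Let $I,J$ label pairs consisting of a particle and one of its bonding states. The multidensity Ornstein–Zernike (OZ) equation and the PMSA closure are

$$
\hat h(k)=\hat c(k)+\hat c(k)\,\rho\,\hat h(k), \tag{2}
$$

$$
\begin{aligned}
h_{IJ}(r)&=-e_Ie_J, && r<\sigma_{IJ},\\
c_{IJ}(r)&=-\frac{\lambda_Bz_Iz_J}{r}+\frac{t_{IJ}}{2\pi\sigma_{IJ}}\,\delta(r-\sigma_{IJ}), && r\ge\sigma_{IJ}.
\end{aligned}\tag{3}
$$

For the unbonded state of bead $\alpha$ we have $e_I=1$ and $z_I=z_\alpha$; both vanish for all other states. The matrices $\rho$ and $t$ are symmetric. The matrix $\rho$ is invertible and commutes with the diagonal matrix $\sigma$ of diameters. The theory of Ref. [6] is one choice of $\rho$ and $t$. We make a different choice.

Every bead has an unbonded state 0 and a bonded state 1. Any two beads $\alpha\neq\gamma$ of a molecule, bonded or not, may be joined by several *links*. A link has a weight $w$ and consists of a row of $p\ge0$ auxiliary nodes with diameters $d_1,\dots,d_p$. Each node has two states, A and B. The blocks of $\rho$ are

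$$
\rho_a\begin{pmatrix}1&1\\1&0\end{pmatrix}\ \text{for a bead},\qquad
\rho_a\begin{pmatrix}0&1\\1&0\end{pmatrix}\ \text{for a node}. \tag{4}
$$

The matrix $t$ couples state 1 of $\alpha$ to state A of the first node, state B of each node to state A of the next, and state B of the last node to state 1 of $\gamma$. If $p=0$, it couples the two states 1 directly. These $p+1$ elements are $\tau_j/\rho_a$, where

$$
\tau_1\cdots\tau_{p+1}\;d_1\cdots d_p=w/2 . \tag{5}
$$

Only this product will matter. Since $e$ and $z$ vanish on the nodes, the nodes add no charge and do not change $\Delta$.

The matrix $T=t\rho$ carries state 0 of a bead into each of its links and moves it along one node at a time. It delivers it to state 1 of the other bead, which $T$ annihilates. Thus different links are never concatenated, so rings and branches need no special treatment. Also, the product of $T$ with any diagonal matrix is nilpotent. The weights will be chosen in Section IV A.

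## III. SOLUTION OF THE LINKED PMSA

The solution below holds for any symmetric $\rho$ and $t$ as above. Write $u^*=u^T\rho$ and $(u,v)=u^*v$, and let $M^*=\rho^{-1}M^T\rho$ for a square matrix. The scalar product is symmetric but not positive. Both $\sigma$ and $T$ are self-adjoint, and $(e,z)=0$ by Eq. (1). Put

$$
f=\sigma e,\qquad \zeta_n=(e,\sigma^ne),\qquad \nu=\pi/\Delta,\qquad \varphi(y)=(1-e^{-y})/y .
$$

When its argument is omitted, $\varphi$ means the diagonal matrix $\varphi(s\sigma)$.

Let $\Gamma>0$, $\eta$ and the vector $X$ satisfy

$$
(1+\Gamma\sigma-\sigma T)X=q\equiv z-\eta\sigma^2e, \tag{6}
$$

$$
(X,X)=\frac{\Gamma^2}{\pi\lambda_B},\qquad (f,X)=\frac{2\eta}{\nu}. \tag{7}
$$

Define

$$
\theta=\frac{2\pi\lambda_B}{\Gamma},\quad T_1=T-\frac\nu2ff^*,\quad N=\sigma^{-1}(X-z),\quad A=2\nu(e-T_1f)+2\eta\theta X,
$$

$$
\begin{aligned}
U(s)&=1+\frac{\nu ff^*+\theta XX^*}{s}+\frac{fA^*}{s^2},\\
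M(s)&=T+\frac{\nu ef^*+\theta NX^*+\tfrac12fA^*}{s}+\frac{eA^*}{s^2}.
\end{aligned}\tag{8}
$$

Baxter's factor matrix [15], in Laplace form, is

$$
Q(s)=U-\sigma\varphi M=1-\sigma\varphi T+\varphi_1(\nu ff^*+\theta\sigma NX^*)+\varphi_2fA^*+\frac{\theta zX^*}{s}. \tag{9}
$$

Here $\varphi_1=(1-\varphi)/s$ and $\varphi_2=(1-\varphi-s\sigma\varphi/2)/s^2$ are entire, with values $\sigma/2$ and $\sigma^2/12$ at $s=0$. As usual, the factorization requires the stability condition

$$
s\det Q(s)\ne0\qquad\text{for }\operatorname{Re}s\ge0, \tag{10}
$$

which we examine in Section V. We claim that, *under condition (10), Eqs. (2) and (3) are solved by $g=h+ee^T$ with*

$$
2\pi\,\tilde g(s)\,\rho=e^{-s\sigma/2}\,M\,Q^{-1}\,e^{-s\sigma/2},\qquad \tilde g(s)=\int_0^\infty rg(r)e^{-sr}dr . \tag{11}
$$

We first establish two algebraic identities. Equations (6) and (7) give $N=T_1X-\Gamma X$. Hence

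$$
(X,e-T_1f)=(e,X-\sigma N)-\Gamma(f,X)=-2\Gamma\eta/\nu .
$$

Introduce the two-column matrices

$$
H=[\,f,\ X\,],\quad W=\Big[\frac{\nu f}{s}+\frac{A}{s^2},\ \frac{\theta X}{s}\Big],\quad Y=\Big[e-T_1f+\frac{sf}{2},\ -\Gamma X\Big],
$$

with $H^*=H^T\rho$, and similarly for $W$ and $Y$. Substitution shows that

$$
U=1+HW^*,\quad M=T_1U+YW^*,\quad Y=WC,\quad
C=\begin{pmatrix}s^2/2\nu&0\\-\eta s/\nu&-\Gamma s/\theta\end{pmatrix}.
$$

Since $(X,X)=2\Gamma/\theta$, we find

$$
D\equiv C+H^*Y=\begin{pmatrix}s^2/2\nu+s\zeta_2/2+(f,e-T_1f)&-2\Gamma\eta/\nu\\-2\Gamma\eta/\nu&-\Gamma(s+2\Gamma)/\theta\end{pmatrix}.
$$

This matrix is symmetric, and $U^*M=U^*T_1U+WDW^*$. The first identity follows:

$$
U^*M=M^*U. \tag{12}
$$

Let a bar denote the replacement $s\to-s$. With $C_0=\operatorname{diag}(0,s^2/\theta)$ we have $Y-sH=\bar W(\bar C+C_0)$ and $\bar Y+sH=W(C+C_0)$. Therefore

$$
\bar U^*M-\bar M^*U-s(\bar U^*U-1)=\bar W\big[D-\bar D+\bar C+\bar C^T-C-C^T-sH^*H\big]W^* .
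$$

The first six terms in the bracket add up to

$$
s\begin{pmatrix}\zeta_2&2\eta/\nu\\2\eta/\nu&2\Gamma/\theta\end{pmatrix}=sH^*H,
$$

so the bracket vanishes. This gives the second identity,

$$
\bar U^*U-(\bar U^*M-\bar M^*U)/s=1. \tag{13}
$$

We now verify the claim.

*Symmetry and core condition.* By Eq. (12), $Q^*M=U^*M-M^*\sigma\varphi M$ is self-adjoint. Hence so is $MQ^{-1}$, and $\tilde g$ is symmetric. The pole of $Q$ has rank one, so condition (10) makes $Q^{-1}$ analytic for $\operatorname{Re}s\ge0$, including $s=0$. At large $s$, $MQ^{-1}=T+O(1/s)$. Equation (11) then shows that $g_{IJ}$ vanishes for $r<\sigma_{IJ}$ and contains the contact term $t_{IJ}\delta(r-\sigma_{IJ})/2\pi\sigma_{IJ}$.

*Factorization.* Put $\mathcal Q=e^{s\sigma/2}Qe^{-s\sigma/2}$, and write $Q=U-M/s+e^{-s\sigma}M/s$. Using Eq. (11) and its adjoint at $-s$, we obtain

$$
\bar{\mathcal Q}^*\Big\{1-\frac{2\pi}{s}\big[\tilde g(s)-\tilde g(-s)\big]\rho\Big\}\mathcal Q
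=e^{s\sigma/2}\Big[\Big(\bar U+\frac{\bar M}{s}\Big)^{*}\Big(U-\frac Ms\Big)+\frac{\bar M^*M}{s^2}\Big]e^{-s\sigma/2}=1, \tag{14}
$$

where the last step is Eq. (13).

*Large distances.* The row $e^*Q$ is regular at $s=0$, because $(e,z)=0$. By Eq. (9), its value there is $(1/2\nu+\zeta_3/12)A^*=A^*/2\pi$ plus a multiple of $X^*$. The pole of $Q$ forces $X^*Q^{-1}(0)=0$. Thus $A^*Q^{-1}(0)=2\pi e^*$, and $\tilde g\simeq ee^T/s^2$. A term of order $1/s$ in $\tilde g$ is excluded, since Eq. (14) shows that the expression in braces is bounded at $s=0$. So $\tilde g-ee^T/s^2$ is analytic up to and slightly beyond the imaginary axis, and $h$ is short ranged.

*Closure for $c$.* At $s=ik$ the expression in braces is $1+\hat h\rho$. The OZ equation therefore gives

$$
1-\hat c\rho=\mathcal Q\,\bar{\mathcal Q}^* . \tag{15}
$$

This function is even in $s$. Its only singularity is the pole $-\theta^2(X,X)zz^*/s^2=4\pi\lambda_Bzz^*/k^2$. Its element $IJ$ contains only the exponentials $e^{s(\pm\sigma_I\pm\sigma_J)/2}$. Hence $\hat c_{IJ}+4\pi\lambda_Bz_Iz_J\cos(k\sigma_{IJ})/k^2$ is entire, of exponential type at most $\sigma_{IJ}$. By the Paley–Wiener theorem, $c_{IJ}=-\lambda_Bz_Iz_J/r$ for $r>\sigma_{IJ}$. Finally, $\hat h-\hat c=O(k^{-2})$, so $c$ has the same contact delta function as $h$. This completes the verification.

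## IV. STRUCTURE AND THERMODYNAMICS

### A. Structure properties

Let $e_\alpha$ be the unit vector of state 0 of bead $\alpha$. The site–site distribution functions, including their intramolecular parts, are given by

$$
\rho_a\rho_b\,g_{\alpha\gamma}=(e_\alpha,g\rho\,e_\gamma).
$$

Their Laplace transforms follow from Eq. (11), and the structure factors from Eq. (14).

Put $R=(1-\sigma\varphi T)^{-1}$. This is a finite geometric series, and $\det R=1$. By Eq. (9), $Q-R^{-1}$ has rank at most three. Thus only a $3\times3$ matrix has to be inverted, whatever the number of beads and nodes. In particular,

$$
\det Q=\det\big[\delta_{ij}+(u_i,Rv_j)\big],\qquad
\begin{aligned}u&=(f,\ A,\ \theta X),\\ v&=(\nu\varphi_1f,\ \varphi_2f,\ \varphi_1\sigma N+z/s).\end{aligned} \tag{16}
$$

To see what the links represent, switch off the charges and let all densities vanish at fixed $T$. Then $MQ^{-1}\to TR$. Within one molecule, $\rho_ag_{\alpha\gamma}$ tends to an intramolecular distribution, whose integrals we denote by $\langle\cdots\rangle_L$. Each link contributes one term to the series for $TR$, and Eq. (5) gives

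$$
\Big\langle\frac{e^{-sr}}{r}\Big\rangle_L=e^{-s\sigma_{\alpha\gamma}}\sum_{\rm links}w\prod_{j=1}^p\varphi(sd_j). \tag{17}
$$

Expanding at $s=0$,

$$
\langle1/r\rangle_L=\sum_{\rm links} w,\qquad \langle1\rangle_L=\sum_{\rm links} w\Big(\sigma_{\alpha\gamma}+\frac12\sum_jd_j\Big). \tag{18}
$$

We can now reproduce the prescribed structure. Give all nodes a common diameter $d$, and give the pair $\alpha,\gamma$ one link for each $p$, with weight

$$
w_p=\Big\langle\frac1r\,\max\Big\{0,\ 1-\Big|p-\frac{2(r-\sigma_{\alpha\gamma})}{d}\Big|\Big\}\Big\rangle . \tag{19}
$$

These weights are nonnegative, and only finitely many are nonzero. Linear interpolation is exact for linear functions. Hence Eq. (18) gives $\langle1\rangle_L=1$ and $\langle1/r\rangle_L=\langle1/r\rangle$ for every $d$.

As $d\to0$ with $pd\to2(r-\sigma_{\alpha\gamma})$, we have $\varphi(sd)^p\to e^{-s(r-\sigma_{\alpha\gamma})}$. The right side of Eq. (17) then tends to $\langle e^{-sr}/r\rangle$, so the whole distribution converges weakly to the prescribed one. For a tangent bond only $w_0=1/\sigma_{\alpha\gamma}$ is nonzero, which is the usual PMSA bond.

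### B. Thermodynamic properties

The electrostatic energy, including the intramolecular part, is $\beta E^{el}/V=2\pi\lambda_B\,(z,\tilde g\rho z)$ at $s=0$. Write Eq. (11) as $2\pi\tilde g\rho\,e^{s\sigma/2}Q=e^{-s\sigma/2}M$, multiply by $z^*$ on the left, and compare the coefficients of $1/s$. This gives

$$
\beta E^{el}/V=\lambda_B\,(z,N). \tag{20}
$$

The matrix $K(\Gamma)=(\sigma+\Gamma\sigma^2-\sigma T\sigma)^{-1}$ is self-adjoint, and $X=\sigma Kq$. Define $G_{\alpha\gamma}$ within each molecule by $(e_\alpha,Ke_\gamma)=\rho_aG_{\alpha\gamma}$. Expanding in powers of $T$, with $x_\alpha=(1+\Gamma\sigma_\alpha)^{-1}$, we obtain

$$
G_{\alpha\alpha}=\frac{x_\alpha}{\sigma_\alpha},\qquad
G_{\alpha\gamma}=\frac{x_\alpha x_\gamma}{2}\sum_{\rm links}w\prod_{j=1}^p\frac1{1+\Gamma d_j}\quad(\alpha\ne\gamma). \tag{21}
$$

With $q_\alpha=z_\alpha-\eta\sigma_\alpha^2$, consider

$$
\begin{aligned}
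\Phi(\Gamma,\eta)&=\frac{\Gamma^3}{3\pi}+\frac{2\lambda_B\eta^2}{\pi}+\sum_a\rho_a\Lambda_a,\\
\Lambda_a&=\lambda_B\Big[\sum_{\alpha,\gamma}q_\alpha G_{\alpha\gamma}q_\gamma-\sum_\alpha\Big(\frac{z_\alpha^2}{\sigma_\alpha}+\frac{\eta^2\sigma_\alpha^3}{3}\Big)\Big].
\end{aligned}\tag{22}
$$

Equivalently,

$$
\Phi=\Gamma^3/3\pi+\lambda_B\big[(q,Kq)-(z,\sigma^{-1}z)+2\eta^2/\nu\big].
$$

Because $K'=-K\sigma^2K$, the conditions $\partial_\Gamma\Phi=\partial_\eta\Phi=0$ are exactly Eqs. (7). At such a point the square bracket equals $(z,N)$, so $\lambda_B\,\partial\Phi/\partial\lambda_B=\beta E^{el}/V$.

We select the root that minimizes $\Phi$; its existence is proved in Section V. The minimum is concave in $\lambda_B$, being a minimum of affine functions, and it vanishes at $\lambda_B=0$. It is therefore the integral of the energy along the charging path. Differentiation with respect to the densities gives the remaining properties in excess of the uncharged fluid:

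$$
\frac{\beta F^{el}}{V}=\min_{\Gamma\ge0,\ \eta}\Phi,\qquad
\beta\mu_a^{el}=\Lambda_a,\qquad
\beta P^{el}=-\frac{\Gamma^3}{3\pi}-\frac{2\lambda_B\eta^2}{\pi}. \tag{23}
$$

The condition on $\eta$ is linear, so a single equation for $\Gamma$ remains:

$$
\Gamma^2=-\pi\lambda_B\sum_a\rho_a\sum_{\alpha,\gamma}q_\alpha G'_{\alpha\gamma}q_\gamma,\qquad
\eta=\frac{\sum_a\rho_a\sum_{\alpha,\gamma}\sigma_\alpha^2G_{\alpha\gamma}z_\gamma}{2\Delta/\pi+\sum_a\rho_a\sum_{\alpha,\gamma}\sigma_\alpha^2G_{\alpha\gamma}\sigma_\gamma^2}. \tag{24}
$$

The links can now be eliminated. Suppose that all nodes of a species have diameter $d$, and define $\chi$ by $\varphi(\chi d)=(1+\Gamma d)^{-1}$. Comparison of Eqs. (17) and (21) gives

$$
G_{\alpha\gamma}=\frac{x_\alpha x_\gamma}{2}\Big\langle\frac{e^{-\chi(r-\sigma_{\alpha\gamma})}}{r}\Big\rangle_L,\qquad
\Gamma=\frac{\chi}{1-e^{-\chi d}}-\frac1d . \tag{25}
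$$

With the weights (19) and $d\to0$, we arrive at

$$
\boxed{\ G_{\alpha\alpha}=\frac{1}{\sigma_\alpha(1+\Gamma\sigma_\alpha)},\qquad
G_{\alpha\gamma}=\frac{\big\langle r^{-1}e^{-2\Gamma(r-\sigma_{\alpha\gamma})}\big\rangle}{2(1+\Gamma\sigma_\alpha)(1+\Gamma\sigma_\gamma)}\ } \tag{26}
$$

The convergence is uniform on bounded intervals of $\Gamma$, together with all derivatives. The minima of $\Phi$ remain in a bounded region, so the free energies converge as well.

Equations (22), (23) and (26) are our main result. The pair term has the Derjaguin–Landau–Verwey–Overbeek form [16], with $2\Gamma$ in place of the Debye constant. For monomers these equations reduce to the MSA [1], and for tangent dimers to the PMSA of Ref. [6].

## V. RESULTS AND DISCUSSION

We use $q^TGq$ for the double sum over the beads of one molecule.

### Existence of the screening parameter

*With the kernel (26), $\Phi$ attains its minimum at some $\Gamma>0$, for all sizes, charges, ensembles, densities satisfying Eq. (1), and $\lambda_B>0$. Hence Eq. (24) always has a positive root.*

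The elements of $G$ are positive and bounded. The coefficient of $\eta^2$ in $\Phi$ is therefore at least $2\lambda_B\Delta/\pi$, and $\Phi\to\infty$ as $\Gamma+|\eta|\to\infty$. So a minimum exists.

Suppose that it lies at $\Gamma=0$. The $q_\alpha$ cannot all vanish, since electroneutrality would then force $\eta=0$ and $z=0$. Expansion of Eq. (26) gives

$$
G_{\alpha\gamma}(\Gamma)=G_{\alpha\gamma}(0)-\Gamma+\Gamma^2G^{(2)}_{\alpha\gamma}+O(\Gamma^3), \tag{27}
$$

$$
G^{(2)}_{\alpha\alpha}=\sigma_\alpha,\qquad G^{(2)}_{\alpha\gamma}=\Big\langle r+\frac{\sigma_\alpha^2+\sigma_\gamma^2}{4r}\Big\rangle .
$$

If $\sum_\alpha q_\alpha\ne0$ for some species, $\Phi$ decreases at first order in $\Gamma$, which is a contradiction. It remains to show that $q^TG^{(2)}q<0$ whenever $q\ne0$ and $\sum_\alpha q_\alpha=0$.

Fix a conformation. Spread each $q_\alpha$ uniformly over the surface of its bead, and let $\phi$ be the resulting Coulomb potential. The mean distance between points on two bead surfaces is

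$$
\ell_{\alpha\alpha}=\frac{2\sigma_\alpha}{3},\qquad \ell_{\alpha\gamma}=r+\frac{\sigma_\alpha^2+\sigma_\gamma^2}{12r}.
$$

The total charge is zero and $\nabla^2r=2/r$. Green's identity therefore gives $q^T\ell q=-(2\pi)^{-1}\int\phi^2d\mathbf r$.

Put $\psi_\alpha=\sum_{\gamma\ne\alpha}q_\gamma/r_{\alpha\gamma}$. The potential at the center of bead $\alpha$ is $\phi_\alpha=2q_\alpha/\sigma_\alpha+\psi_\alpha$. For this conformation,

$$
q^T(G^{(2)}-\ell)q=\frac13\sum_\alpha\sigma_\alpha\big(q_\alpha^2+\sigma_\alpha q_\alpha\psi_\alpha\big)=\frac1{12}\sum_\alpha\sigma_\alpha^3\big(\phi_\alpha^2-\psi_\alpha^2\big).
$$

Inside each bead $\phi$ is harmonic, so its volume average is $\phi_\alpha$. Thus $(2\pi)^{-1}\int_{{\rm bead}\ \alpha}\phi^2d\mathbf r\ge\sigma_\alpha^3\phi_\alpha^2/12$. The beads do not overlap, and consequently

$$
q^TG^{(2)}q\le-\frac1{2\pi}\int_{\text{outside the beads}}\phi^2\,d\mathbf r<0 . \tag{28}
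$$

The inequality is strict because outside the beads $\phi$ is the potential of distinct point charges, not all zero. Averaging over conformations preserves it. So $\Phi$ decreases at order $\Gamma^2$, which dominates $\Gamma^3/3\pi$, and the minimum cannot be at $\Gamma=0$.

The same conclusion holds for the finite link sets (19) once $d$ is below a value independent of density and temperature. Indeed, their first-order term in Eq. (27) is exact by normalization, and their second-order term converges to $G^{(2)}$.

### Uniqueness

Let all beads of species $a$ have diameter $\sigma_a$, which may differ between species, and take $d=\sigma_a$ in Eq. (25). Define the intramolecular structure matrix by $\hat\omega_{\alpha\gamma}(k)=\langle\sin kr/kr\rangle_L$ and $\hat\omega_{\alpha\alpha}=1$.

*If $\hat\omega(k)$ is positive semidefinite for every $k$ and every species, Eq. (24) has exactly one positive root at every density and temperature. This root minimizes $\Phi$.*

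Here $x_\alpha=\varphi(\chi\sigma_a)$, so

$$
x_\alpha^2e^{\chi\sigma_a}=\Big[\frac{\sinh(\chi\sigma_a/2)}{\chi\sigma_a/2}\Big]^2 .
$$

It follows that $2G_{\alpha\gamma}$ is the mean interaction, through the potential $e^{-\chi r}/r$, of two unit charges spread over the bead surfaces. This is also true on the diagonal, where the self-interaction is $2\varphi(\chi\sigma_a)/\sigma_a$. In Fourier space,

$$
q^TGq=\frac{4}{\pi\sigma_a^2}\int_0^\infty\frac{\sin^2(k\sigma_a/2)}{k^2+\chi^2}\;q^T\hat\omega(k)\,q\;dk . \tag{29}
$$

The function $\Gamma(\chi)=\chi/2+(\chi/2)\coth(\chi\sigma_a/2)-1/\sigma_a$ is increasing and convex, and it vanishes at $\chi=0$. Hence

$$
\frac{d\Gamma^3}{d\chi^2}=\frac32\,\Gamma\,\frac{\Gamma}{\chi}\,\frac{d\Gamma}{d\chi}
$$

is increasing. Thus $\chi^2$ is an increasing concave function of $\Gamma^3$.

By positivity, $q^T\hat\omega q$ is a sum of squares of affine functions of $\eta$. The function $y^2/u$ is jointly convex for $u>0$ and nonincreasing in $u$. Therefore Eq. (29), and with it $\Phi$, is jointly convex in $(\Gamma^3,\eta)$. Every stationary point is then a global minimum, and a minimum exists because Eq. (29) is nonnegative.

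The term $2\lambda_B\Delta\eta^2/\pi$ forces any two minima to have the same $\eta$. At this $\eta$ some species has $q\ne0$, and for it $q^T\hat\omega q\to\sum_\alpha q_\alpha^2>0$ at large $k$. For that species Eq. (29) is strictly convex in $\Gamma^3$, so the minimum is unique. Near $\Gamma=0$ it also decreases at least as fast as a multiple of $\chi^2\simeq4\Gamma^2$, so the minimum has $\Gamma>0$. This proves the statement.

Equation (29) also gives $\beta E^{el}/V\ge-\lambda_B\sum_a\rho_a\sum_\alpha z_\alpha^2/\sigma_a$, which is Onsager's bound [17].

Equation (25) with $d=\sigma_a$ may also be evaluated with the prescribed ensemble in place of $\langle\cdots\rangle_L$. Positivity is then automatic, because $q^T\hat\omega q=\langle|\sum_\alpha q_\alpha e^{i\mathbf k\cdot\mathbf r_\alpha}|^2\rangle$ after averaging over orientations. The root is therefore unique for every architecture. By the Weierstrass theorem in the variable $\varphi(\chi\sigma_a)\in[0,1]$, this kernel is a uniform limit of kernels (21). The approximating weights may have either sign, so for this extension we claim convergence of the free energy only.

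### Limiting laws and stability at low density

Let all densities be proportional to a small number $\epsilon$, and suppose that some $Z_a\ne0$. Use the kernel (26), or the finite links (19). Equations (24) and (27) show that every positive root satisfies $\eta=O(\epsilon)$ and $\Gamma=\kappa/2+O(\epsilon)$. Thus

$$
\frac{\beta F^{el}}{V}=\lambda_B\sum_a\rho_a\sum_{\alpha<\gamma}z_\alpha z_\gamma\Big\langle\frac1r\Big\rangle-\frac{\kappa^3}{12\pi}+O(\epsilon^2),\qquad
\kappa^2=4\pi\lambda_B\sum_a\rho_aZ_a^2 . \tag{30}
$$

The first term is the exact Coulomb energy of isolated molecules in the prescribed ensemble. The second is the DH law with the full molecular charges.

Next consider a trace molecule in a dilute salt, with $\kappa\sigma\to0$ but $\kappa r$ arbitrary. Equations (23) and (26) reduce to

$$
\beta\mu_a^{el}\simeq\lambda_B\sum_{\alpha<\gamma}z_\alpha z_\gamma\Big\langle\frac{e^{-\kappa r}}{r}\Big\rangle-\frac{\lambda_B\kappa}{2}\sum_\alpha z_\alpha^2 . \tag{31}
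$$

This is the DH result for a charge distribution of any shape. For a long rod of unit charges with spacing $l$, it gives $-(\lambda_B/l)\ln\kappa l$ per charge as $\kappa l\to0$. This is Manning's logarithm [18] for an uncondensed line charge, with the correct coefficient.

Condition (10) can be proved in the regime of Eq. (30). Each scalar product in Eq. (16) contains a factor $\epsilon$, while $\theta=O(\epsilon^{-1/2})$. The functions $\varphi$, $\varphi_1$ and $\varphi_2$ are bounded for $\operatorname{Re}s\ge0$. Apart from the factor $1/s$ in $v_3$, the first two rows of $(u_i,Rv_j)$ are therefore $O(\epsilon)$, and the third is $O(\epsilon^{1/2})$. Moreover $Rz-X=O(|s|+\Gamma)$ and $\theta(X,X)=2\Gamma$. Hence

$$
s\det Q=s+2\Gamma+O(\epsilon^{1/2})\,(|s|+\Gamma), \tag{32}
$$

which has no zero in $\operatorname{Re}s\ge0$ when $\epsilon$ is small.

In these scalar products, every summation over the nodes of a link carries a factor of the node diameter. The bounds thus depend only on $\sum|w|$ and on the link lengths $\sum_jd_j$, and they are uniform as $d\to0$.

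### Comparison with the ideal chain PMSA

Take a chain of $m$ beads of equal diameter $\sigma$. Expanding $K$ with the matrices $\rho$ and $t$ of Ref. [6] gives Eq. (21) with one link for each pair. For $n=|\alpha-\gamma|$, this link has $n-1$ nodes of diameter $\sigma$ and weight $w=2^{1-n}/\sigma$. By Eq. (18),

$$
\langle1\rangle_L=(n+1)\,2^{-n}.
$$

The intramolecular distributions are therefore not normalized beyond nearest neighbors. At low density, Eq. (24) contains

$$
Z_{\rm eff}^2=\sum_{\alpha,\gamma}z_\alpha z_\gamma\,(n+1)\,2^{-n} \tag{33}
$$

in place of $Z_a^2$. Summing the series gives:

| Charge sequence | $Z_{\rm eff}^2$ in the ideal chain PMSA | Correct value $Z_a^2$ |
|---|---|---|
| $m$ equal unit charges | $7m-16+(m+4)2^{2-m}$ | $m^2$ |
| alternating, $m$ even | $[16-3m-(16+12m)2^{-m}]/27$ | $0$ |
| trimer $(1,-2,1)$ | $-1/2$ | $0$ |

The first row quantifies the violation of the DH law addressed in Ref. [7]. The second row is negative for $m\ge6$, and the third is also negative. For these one-component fluids any root would satisfy $\Gamma^2=\pi\lambda_B\rho_a[Z_{\rm eff}^2+o(1)]<0$, so there is no positive root at low density. This accounts for the missing solutions reported in Ref. [6] for $m=8$, $m=10$ and the trimer.

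For such chains the simplest remedy, in the spirit of Ref. [7], is to normalize the same links by taking $w=2/[(n+1)\sigma]$. With $y=k\sigma/2$, Eq. (17) then gives

$$
\hat\omega_{\alpha\gamma}(k)=\Big(\frac{\sin y}{y}\Big)^n\frac{\sin(n+1)y}{(n+1)\sin y}=\frac12\int_{-1}^1\operatorname{Re}\,\xi_v^{\,n}\,dv,\qquad
\xi_v=\frac{\sin y}{y}\,(\cos y+iv\sin y).
$$

Since $|\xi_v|\le1$, the integrand is the elementwise product of the positive semidefinite matrices $|\xi_v|^{|\alpha-\gamma|}$ and $\cos[(\alpha-\gamma)\arg\xi_v]$. So $\hat\omega$ is positive semidefinite, and the uniqueness result applies to this finite closure. It has exactly one positive root for every charge sequence and every state. This covers all the chain models studied numerically in Ref. [6].

## VI. CONCLUDING REMARKS

We have constructed and solved a PMSA for mixtures of charged hard-sphere molecules with arbitrary architecture, bead sizes, charges and prescribed intramolecular structure. Its thermodynamics requires one equation for Γ, and the molecular structure enters through one Laplace transform for each pair of beads. The equation always has a positive root. When each molecule has beads of one size, the closure with nodes of that size has exactly one root. The theory satisfies the limiting laws (30) and (31), which the ideal chain PMSA does not.

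Several limitations should be stated.

1. We have proved the stability condition (10) only at low density and in the presence of a species with net charge. At other states it must be checked from the determinant (16), and the results for Γ concern the algebraic equation (24).
2. Uniqueness is not proved for the kernel (26), or for molecules with unequal beads. In those cases the minimum of Φ selects the root.
3. The node diameter is part of the approximation. All normalized link sets with the same $\langle1/r\rangle$ give the same $G$ through first order in Γ, but they differ beyond that order.
4. The conformational ensemble is an input, and overlapping beads are not covered.

We have made no comparison with simulation. The improvement established here lies in the range of molecules treated and in the exact properties of the theory.

## REFERENCES

1. L. Blum, Mol. Phys. **30**, 1529 (1975); L. Blum and J. S. Høye, J. Phys. Chem. **81**, 1311 (1977).
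2. M. S. Wertheim, J. Stat. Phys. **42**, 459 (1986); **42**, 477 (1986).
3. Yu. V. Kalyuzhnyi and G. Stell, Chem. Phys. Lett. **240**, 157 (1995); Yu. V. Kalyuzhnyi, Mol. Phys. **94**, 735 (1998).
4. L. Blum, M. F. Holovko, and I. A. Protsykevych, J. Stat. Phys. **84**, 191 (1996); L. Blum, Yu. V. Kalyuzhnyi, O. Bernard, and J. N. Herrera-Pacheco, J. Phys.: Condens. Matter **8**, A143 (1996); I. A. Protsykevytch, Yu. V. Kalyuzhnyi, M. F. Holovko, and L. Blum, J. Mol. Liq. **73–74**, 1 (1997).
5. N. von Solms and Y. C. Chiew, J. Chem. Phys. **111**, 4839 (1999).
6. Yu. V. Kalyuzhnyi and P. T. Cummings, arXiv:cond-mat/0101010 (2001).
7. O. Bernard and L. Blum, J. Chem. Phys. **112**, 7227 (2000).
8. O. Bernard and J.-P. Simonin, J. Mol. Liq. (2016), doi:10.1016/j.molliq.2016.09.044.
9. O. Bernard and J.-P. Simonin, J. Mol. Liq. **270**, 14 (2018); J. Jaramillo-Gutiérrez, O. Bernard, J. Torres-Arenas, and J.-P. Simonin, J. Chem. Phys. **161**, 224503 (2024).
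10. Yu. V. Kalyuzhnyi, J. Reščič, M. Holovko, and P. T. Cummings, arXiv:1901.09238.
11. O. Bernard, J. Mol. Liq. **390**, 123023 (2023).
12. K. S. Schweizer and J. G. Curro, Adv. Chem. Phys. **98**, 1 (1997); M. Dymitrowska and L. Belloni, J. Chem. Phys. **111**, 6633 (1999).
13. K. Shen and Z.-G. Wang, arXiv:1701.00214.
14. Y. Rosenfeld and L. Blum, J. Chem. Phys. **85**, 1556 (1986); L. Blum and Y. Rosenfeld, J. Stat. Phys. **63**, 1177 (1991).
15. R. J. Baxter, J. Chem. Phys. **52**, 4559 (1970).
16. E. J. W. Verwey and J. Th. G. Overbeek, *Theory of the Stability of Lyophobic Colloids* (Elsevier, Amsterdam, 1948).
17. L. Onsager, J. Phys. Chem. **43**, 189 (1939).
18. G. S. Manning, J. Chem. Phys. **51**, 924 (1969).
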